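\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}

\title{Opers, Semi-Classical Limits, and Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point of the $\SL(r,\bC)$-Hitchin section determines an $\hbar$-family of
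\emph{opers}. Dumitrescu and Mulase proved that this family is a \emph{quantum
curve}: its semi-classical limit is the Hitchin spectral curve, up to the sign of
the Higgs field. We give a short proof of their theorem. The back substitution
that defines the scalar operator of the oper is a matrix identity over the Rees
ring. Modulo $\hbar$, Cramer's rule turns this identity into the theorem. The
argument covers every rank, singular and non-reduced spectral curves, and
meromorphic Higgs fields.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof that opers quantize Hitchin
spectral curves. The idea of quantizing a spectral curve by a $\cD$-module comes
from physics (see \cite{DHS}), and has been developed for Higgs bundles in
\cite{OM1,DM,Petit}. Let $C$ be a compact Riemann surface of genus $g\ge2$,
equipped with a theta characteristic and a projective structure. Each point $\bq$
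of the $\SL(r,\bC)$-Hitchin base gives a Higgs field $\phi(\bq)$ on the Hitchin
section, and a family of opers which reads
\[
\hbar\nabla^\hbar(\bq)=\hbar\,\rd+\phi(\bq)
\]
in projective coordinates \cite{DFKMMN,DM}. The main theorem of Dumitrescu and
Mulase \cite[Theorem~3.11]{DM} identifies the \emph{semi-classical limit} of this
family with the curve
\[
\det\big(\eta+\phi(\bq)\big)=0
\]
in $T^*C$, where $\eta$ is the tautological $1$-form.

The limit is defined through a scalar operator $P$ of order $r$, obtained by
eliminating all unknowns but one from the equation for flat sections. For $r=2$
the theorem can be read off from $P$ (see \cite[Section~9]{OM-inv}). In higher
rank $P$ involves products and derivatives of the components of $\bq$. The proof
in \cite{DM} converts the elimination into a change of frame, inverts that change
of frame, and computes the transformed connection. A Wronskian of local solutions
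shows that the result is a companion matrix. Finally, the two forms of the
connection are conjugated by $e^{S_0/\hbar}$ and their limits are compared.

Two standard facts lie close to the theorem. The reduction modulo $\hbar$ of an
$\hbar$-connection is supported on the spectral curve of its Higgs field (see
Kuwagaki \cite[Lemma~4.3]{Ku}). This is an equality of sets, while the theorem
requires a cyclic presentation and an equality of divisors. Also, an oper has a
cyclic vector whose derivatives form a frame (Beilinson--Drinfeld
\cite[Section~2.1]{BD}). One can shorten the proof of \cite{DM} by carrying this
frame over to the Rees ring and appealing to the Cayley--Hamilton theorem. This
route, too, first builds a second frame and then identifies a characteristic
polynomial in it.

\begin{quest}
Can the semi-classical limit be read directly from the elimination that defines
$P$?
\end{quest}

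It can. In a local coordinate $x$, the elimination produces a column $v$ of
differential operators with last entry $1$, such that
\begin{equation}\label{intro}
\Big(\hbar\frac{\rd}{\rd x}+\phi\Big)v=\big(\tau^{-1}P,0,\dots,0\big)^t .
\end{equation}
The constant $\tau$ that makes $P$ monic is also the cofactor of the upper right
entry of $y+\phi$. Modulo $\hbar$ all entries in \eqref{intro} commute, and
Cramer's rule for the last entry of $v$ says that $P$ becomes $\det(y+\phi)$. No
second frame, companion matrix, Cayley--Hamilton theorem, or solution of the
differential equation is needed.

Both ingredients are old. The passage from the matrix operator to the scalar
one, viewed as a non-commutative determinant, is in Drinfeld--Sokolov
\cite[Section~3]{DS}. It is an instance of the quasideterminant of
Gelfand--Retakh \cite{GR}, and the same elimination precedes the proof in
\cite{DM}. Evaluating the determinant of a Hessenberg matrix of numbers by back
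substitution is known in numerical analysis as \emph{Hyman's method} (see
\cite[Chapter~7]{W}). Our contribution is only the observation that the first
computation reduces to the second modulo $\hbar$, and that this proves the whole
theorem.

Section~\ref{sect:Rees} recalls the definition of the semi-classical limit. In
Section~\ref{sect:opers} we describe the opers, prove the theorem, and deduce its
meromorphic version. Section~\ref{sect:ex} lists the operators of low rank. From
\cite{DM} we use only definitions. The comparison with topological recursion,
which is a separate result of that paper, is not discussed here.

\section{Rees $\cD$-modules and their semi-classical limits}\label{sect:Rees}

Let $F_k\cD_C$ be the sheaf of holomorphic differential operators of order at
most $k$ on $C$, and let $\cR=\bigoplus_{k\ge0}\hbar^kF_k\cD_C$ be the \emph{Rees
ring}. By a \emph{Rees $\cD$-module} we mean a left $\cR$-module. In a local
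coordinate $x$, put $D=\hbar\,\rd/\rd x$ and $\eta=y\,\rd x$. A local section of
$\cR$ is uniquely a finite sum
\[
P=\sum_k a_k(x,\hbar)D^k,\qquad a_k\in\cO_C[\hbar].
\]

\begin{Def}[semi-classical limit, {\cite[Definitions~2.7 and~2.8]{DM}}]
The semi-classical limit of the operator $P$ is the function
\[
\overline P=\sum_k a_k(x,0)y^k .
\]
Suppose that a Rees $\cD$-module has the form $\cR/\cR P_U$ on coordinate
neighborhoods $U$, and that the zero divisors of the functions $\overline{P_U}$
glue to a divisor in the compactified cotangent bundle $\overline{T^*C}$, finite
over $C$. This divisor is the \emph{semi-classical limit} of the module.
\end{Def}

Since $Da=aD+\hbar a'$, the map $P\mapsto\overline P$ is a homomorphism onto the
commutative ring $\cO_C[y]$:
\begin{equation}\label{hom}
\overline{P+Q}=\overline P+\overline Q,\qquad
\overline{PQ}=\overline P\;\overline Q .
\end{equation}

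\begin{rem}
The kernel of this homomorphism is $\hbar\cR$. For $\cM=\cR/\cR P$, the ideal
$(\overline P)$ is therefore the annihilator of $\cM/\hbar\cM$. So the
semi-classical limit, including its multiplicities, does not depend on the
presentation.
\end{rem}

\section{Opers}\label{sect:opers}

\subsection{The $\hbar$-family of $\SL(r,\bC)$-opers}

We first fix the objects that appear in the theorem. Let $\{(U_\al,x_\al)\}$ be a
projective coordinate system on $C$. On an overlap $U_\al\cap U_\bt$ we write
\[
x_\al=\frac{ax_\bt+b}{cx_\bt+d},\qquad ad-bc=1,\qquad
\xi=\xi_{\al\bt}=cx_\bt+d,
\]
with signs chosen so that $\{\xi_{\al\bt}\}$ is the cocycle of the given theta
characteristic $K_C^{1/2}$. Then $D_\al=\xi^2D_\bt$ and $y_\al=\xi^2y_\bt$. Let
$r\ge2$. A point
\[
\bq=(q_2,\dots,q_r)\in B=\bigoplus_{\ell=2}^rH^0\big(C,K_C^{\otimes\ell}\big)
\]
has local components satisfying $(q_\ell)_\al=\xi^{2\ell}(q_\ell)_\bt$.

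Put $s_i=i(r-i)$ and $t_i=\sqrt{s_i}$ for $1\le i\le r-1$. Let $X_-$ be the
$r\times r$ matrix with $t_i$ in position $(i+1,i)$ and zeros elsewhere. Together
with $X_+=X_-^t$ and $H=\operatorname{diag}(r-1,r-3,\dots,1-r)$, it forms an
$\mathfrak{sl}_2$-triple. Define
\[
\phi_\al=X_-+\sum_{\ell=2}^r(q_\ell)_\al X_+^{\ell-1},\qquad
L_\al=D_\al+\phi_\al,\qquad
f_{\al\bt}=\xi^H\exp\big(\hbar c\,\xi^{-1}X_+\big).
\]
The bundle $E_\hbar$ has transition functions $f_{\al\bt}$, and
$\hbar\nabla^\hbar(\bq)$ is given on $U_\al$ by $L_\al$. That these data are
globally consistent is known \cite{DFKMMN,DM}, and belongs to the setting of the
theorem. For completeness we check it, using the flat rank $2$ bundle of the
projective structure \cite{Gun}.

\begin{lem}[gluing]
The matrices $f_{\al\bt}$ form a cocycle, and
\begin{equation}\label{glue}
L_\al f_{\al\bt}=\xi^2f_{\al\bt}L_\bt .
\end{equation}
\end{lem}

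\begin{proof}
Both claims are polynomial in $\hbar$, so we may take $\hbar\ne0$. Let
$\rho\colon\SL(2,\bC)\to\SL(r,\bC)$ be the representation defined by the triple.
Multiplying $2\times2$ matrices gives
\[
f_{\al\bt}=\rho\begin{bmatrix}\xi&\hbar c\\0&\xi^{-1}\end{bmatrix}
=e^{-x_\al X_-/\hbar}\cdot
\rho\begin{bmatrix}d&\hbar c\\ b/\hbar&a\end{bmatrix}\cdot e^{x_\bt X_-/\hbar}.
\]
The matrices $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ form a
cocycle by the choice of signs, and the matrices in the middle factor are their
conjugates by one fixed matrix. Hence $\{f_{\al\bt}\}$ is a cocycle. The middle
factor is constant and $D+X_-=e^{-xX_-/\hbar}De^{xX_-/\hbar}$, which gives
\eqref{glue} for $\bq=0$. The terms containing $q_\ell$ agree because
$f_{\al\bt}X_+=\xi^2X_+f_{\al\bt}$.
\end{proof}

Modulo $\hbar$, equation \eqref{glue} becomes
$y_\al+\phi_\al=\xi^2\,\xi^H(y_\bt+\phi_\bt)\,\xi^{-H}$. Thus the forms
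$\phi_\al\,\rd x_\al$ define a Higgs field $\phi(\bq)$ on $E_0$, and
\begin{equation}\label{char}
\det\big(\eta+\phi(\bq)\big)=\det(y_\al+\phi_\al)\,(\rd x_\al)^r
\end{equation}
is globally defined. Its zero divisor is $\sigma^*\Sigma$, where $\Sigma$ is the
spectral curve $\det(\eta-\phi(\bq))=0$ and $\sigma$ is the involution
$y\mapsto-y$. As \eqref{char} is monic in $y_\al$, this divisor lies in $T^*C$ and
is finite of degree $r$ over $C$.

\begin{Def}[Rees $\cD$-module of the oper]\label{def:E}
The module $\cE(\bq)$ is that of the equation for flat sections of
$\big(E_\hbar,\hbar\nabla^\hbar(\bq)\big)$. On $U_\al$ it is generated by the
entries of a column $\Psi_\al=(\psi_1,\dots,\psi_r)^t$, subject to the relations
$L_\al\Psi_\al=0$. By \eqref{glue}, these modules glue along
$\Psi_\al=f_{\al\bt}\Psi_\bt$.
\end{Def}

This is the convention under which the limit is computed in \cite{DM}. The dual
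convention is treated in Remark~\ref{rem:dual}.

\subsection{The semi-classical limit by Cramer's rule}

\begin{thm}[semi-classical limit of an oper, {\cite[Theorem~3.11]{DM}}]
\label{thm:main}
Let $\bq\in B$. On each $U_\al$ there is a monic operator $P_\al\in\cR(U_\al)$ of
order $r$ such that
\[
\cE(\bq)|_{U_\al}=\cR\,\psi_r\cong\cR/\cR P_\al,
\qquad
\overline{P_\al}=\det(y_\al+\phi_\al).
\]
Consequently, the semi-classical limit of $\cE(\bq)$ is the spectral curve
$\sigma^*\Sigma\subset T^*C$ of $-\phi(\bq)$, given by
$\det(\eta+\phi(\bq))=0$.
\end{thm}

\begin{proof}
We drop the index $\al$, and put $\tau=(-1)^{r-1}t_1\cdots t_{r-1}\ne0$. For
$i\ge2$, the $i$-th relation in $L\Psi=0$ is
\[
t_{i-1}\psi_{i-1}+D\psi_i+\sum_{j>i}\phi_{ij}\psi_j=0 .
\]
Read from the bottom up, these $r-1$ relations are equivalent to
$\psi_i=v_i\psi_r$ for all $i$, where the operators $v_i\in\cR(U)$ are defined by
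\begin{equation}\label{back}
v_r=1,\qquad
v_{i-1}=-\frac1{t_{i-1}}\Big(Dv_i+\sum_{j>i}\phi_{ij}v_j\Big).
\end{equation}
The one remaining relation, from the first row, then becomes $P\psi_r=0$ with
\begin{equation}\label{P}
P=\tau\Big(Dv_1+\sum_{j>1}\phi_{1j}v_j\Big).
\end{equation}
Hence $\cE(\bq)|_U=\cR\,\psi_r\cong\cR/\cR P$. Each step of \eqref{back}
multiplies the leading term by $-D/t_{i-1}$, so $P$ is monic of order $r$.

Together, \eqref{back} and \eqref{P} say that
$(D+\phi)v=(\tau^{-1}P,0,\dots,0)^t$ for the column $v=(v_1,\dots,v_r)^t$. By
\eqref{hom},
\[
(y+\phi)\,\overline v=\big(\tau^{-1}\overline P,0,\dots,0\big)^t
\]
over the commutative ring $\cO_C(U)[y]$. Deleting the first row and the last
column of $y+\phi$ leaves a triangular matrix with diagonal $t_1,\dots,t_{r-1}$,
so the $(1,r)$-cofactor of $y+\phi$ is $\tau$. Cramer's rule for the entry
$\overline{v_r}=1$ now gives
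\[
\det(y+\phi)\cdot1=\tau\cdot\tau^{-1}\overline P=\overline P .
\]
By \eqref{char}, the zero divisors of these functions glue to $\sigma^*\Sigma$.
\end{proof}

\begin{rem}
The annihilator $\cR P_\al$ of $\psi_r$ contains exactly one monic operator of
order $r$. So $P_\al$ is the operator called the quantum curve in \cite{DM}. The
last row of $f_{\al\bt}$ gives $(\psi_r)_\bt=\xi^{r-1}(\psi_r)_\al$, and the same
uniqueness yields
\[
P_\al=\xi^{r+1}P_\bt\,\xi^{r-1}.
\]
The $P_\al$ thus form a global operator $K_C^{(1-r)/2}\to K_C^{(1+r)/2}$. On any
coordinate neighborhood, projective or not, a trivialization of $K_C^{1/2}$ turns
it into a presentation of $\cE(\bq)$ by a single operator.
\end{rem}

\begin{rem}\label{rem:dual}
One may instead let $D$ act on sections of $E_\hbar$ through
$\hbar\nabla^\hbar(\bq)$, which gives the dual of the module in
Definition~\ref{def:E}. Its defining relations in the local frame are
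$De_j=\sum_i\phi_{ij}e_i$. Since $t_i=t_{r-i}$, the matrix $\phi$ is symmetric
about its antidiagonal, and the relations read $(D-\phi)(e_r,\dots,e_1)^t=0$. The
proof above, with $-\phi$ and $-t_i$ in place of $\phi$ and $t_i$, shows that this
module has semi-classical limit $\Sigma$.
\end{rem}

Neither the genus nor the compactness of $C$ has been used. We therefore also
obtain \cite[Theorem~3.15]{DM}.

\begin{cor}[meromorphic data]
Let $C$ have arbitrary genus, let $Z$ be an effective divisor on $C$, and let
$q_\ell\in H^0\big(C,K_C(Z)^{\otimes\ell}\big)$ for $2\le\ell\le r$. The
meromorphic Rees $\cD$-module $\cE(\bq)$ has as its semi-classical limit the
spectral curve of $-\phi(\bq)$ in $\overline{T^*C}$.
\end{cor}

\begin{proof}
By definition, both curves are the closures in $\overline{T^*C}$ of their parts
over $C\setminus\operatorname{supp}Z$ \cite[Remark~2.3 and Definition~2.11]{DM}.
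These parts coincide by the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Examples of low rank}\label{sect:ex}

The proof also computes the quantum curve. Put
$Q_k=(-1)^kt_1\cdots t_k\,v_{r-k}$ for $0\le k<r$, and $Q_r=P$. Using
$t_i=t_{r-i}$ and $\phi_{i,i+\ell-1}=t_i\cdots t_{i+\ell-2}\,q_\ell$, we can
rewrite \eqref{back} and \eqref{P} as
\begin{equation}\label{rec}
Q_0=1,\qquad
Q_{k+1}=DQ_k+\sum_{\ell=2}^{k+1}(-1)^{\ell-1}
s_ks_{k-1}\cdots s_{k-\ell+2}\;q_\ell\,Q_{k+1-\ell}.
\end{equation}
By induction, $P$ has no term in $D^{r-1}$, and its coefficients are differential
polynomials in $q_2,\dots,q_r$ over $\bZ[\hbar]$.

\begin{ex}
For $r=2,3,4$, the recursion \eqref{rec} gives, respectively,
\begin{align*}
P&=D^2-q_2,\\
P&=D^3-4q_2D+4q_3-2\hbar q_2',\\
P&=D^4-10q_2D^2+(24q_3-10\hbar q_2')D+9q_2^2-36q_4+12\hbar q_3'-3\hbar^2q_2''.
\end{align*}
Replacing $D$ by $y$ and $\hbar$ by $0$ gives $\det(y+\phi)$ in each case. The
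last two terms for $r=4$ are printed with the opposite signs in
\cite[Example~3.1]{DM}. They do not affect the semi-classical limit.
\end{ex}

\end{document}
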